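# Permanent giant directed transport in a slowly rocked symmetric potential: Composite separatrix crossings and barriers inside the chaotic layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles that escape from a well of a symmetric periodic potential under a slow force $F\sin\Omega t$ carry a current of order $1/\Omega$. This giant current has been known only as a transient, because every separatrix crossing scatters the drift velocity. We prove that it can be made permanent, without breaking any symmetry and with a force that stays bounded as $\Omega\to0$. The sinusoid is altered in windows that occupy a vanishing fraction of the period. In each window a recursively built pulse sequence cancels the scattering, and KAM circles appear at prescribed places inside the chaotic layer. Every particle that starts in a well at the phase $\Theta_0$ then keeps the mean velocity $F\cos\Theta_0/\Omega$ for all time, up to an error $\delta/\Omega$ with $\delta$ as small as desired. For the cosine potential we also prove that no drive achieves this if its peak force is less than $\sqrt2$ times the maximal slope of the potential.

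## I. Introduction

Directed motion without a net force is the central theme of ratchet physics [1]. In the absence of dissipation it is usually obtained by breaking the space-time symmetries that reverse the velocity [2]. When these symmetries are kept, an ensemble prepared at a definite phase of the drive can still move [3]. We study this situation for

$$\ddot q=-U'(q)+f(t),\tag{1}$$

where $U$ is even and periodic and the unbiased force $f$ has a long period $T=2\pi/\Omega$.

For $f=F\sin\Omega t$, Soskin, Yevtushenko and Mannella found that the chaotic layer has a width of order $F/\Omega$ in momentum [4]. Hennig, Schimansky-Geier and Hänggi showed, by simulations and adiabatic estimates, that the particles escaping from a well all leave in one direction and form a current of order $1/\Omega$ [5]. They described it as a transient and adopted from Ref. [4] a lifetime of order $\Omega^{-5}$, up to logarithms. Leoncini, Neishtadt and Vasiliev treated the repeated crossings as a random walk of the drift velocity [6]. They obtained a mixing time of order $\Omega^{-3}$ and a final current that vanishes for a symmetric drive. Both lifetimes are heuristic. The diffusion limit in Ref. [7] is rigorous, but concerns a model map in a different parameter range.

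Here we prove that the giant current need not decay at all. For any $F,\delta>0$ and $0<\nu<1$, and for all small $\Omega$, we construct a smooth periodic force with three properties:

1. It has the symmetries of the sinusoid and is bounded independently of $\Omega$ and $\delta$.
2. It equals $F\sin\Omega t$ except during a fraction $O(\Omega^{1-\nu})$ of the period.
3. Every particle that is in a well at the phase $\Theta_0=\Omega t_0$ obeys

$$\left|\,\Omega\,\frac{q(t+T)-q(t)}{T}-F\cos\Theta_0\right|\le\delta\qquad\text{for all }t.\tag{2}$$

There is no exceptional set of initial conditions, and one drive serves for all $\Theta_0$. The price is a few short bursts of force in each period. We show that some such price is unavoidable.

The difficulty lies in keeping the force bounded. A crossing at a large force $f$ produces a momentum kick of order $f^{-1/2}$, while invariant circles tolerate only kicks of order $\Omega$. By this familiar estimate (cf. Ref. [8]), a pure sinusoid would need $F\gtrsim\Omega^{-2}$. We cross the separatrix region many times at bounded force instead, with phases chosen so that the kicks cancel.

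The idea of recursive cancellation comes from composite pulses [9] and concatenated quantum gates [10]. The idea of controlling Hamiltonian transport by building an invariant circle is developed in Ref. [11], where the control term depends on position. Reference [12] freezes currents by switching a second lattice, and Ref. [13] proves approximate controllability of Liouville equations with controls of unrestricted size. In our construction the potential is untouched and the force is uniform in space, periodic and bounded.

Section II introduces the model. Section III shows that weak forces admit no barrier in the chaotic layer. Section IV constructs an almost scatter-free crossing, and Sec. V treats the flights between crossings. In Sec. VI we assemble the drive and derive Eq. (2).

## II. The rocked oscillator model

Equation (1) has the Hamiltonian $H=p^2/2+U(q)-f(t)q$. We take $U$ real, even, $2\pi$-periodic and of zero mean. We assume that it is holomorphic and bounded for $|\mathrm{Im}\,q|<7\sigma$, for some $\sigma>0$. The model of Ref. [5] becomes $U=-\cos q$ when $q$ is rescaled by $2\pi$ and $t$ by $\sqrt{2\pi}$. This leaves the values of the force unchanged.

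The symmetries of the sinusoid are

$$f(-t)=-f(t),\qquad f(t+T/2)=-f(t).\tag{3}$$

We measure the drift by

$$u=\Omega p+F\cos\Omega t.\tag{4}$$

For a free particle driven by $F\sin\Omega t$, this quantity is constant and $u/\Omega$ is the mean velocity. If $|u|<F$, the momentum passes through zero twice per period. To leading order this range is the chaotic layer of Refs. [4, 6].

A *barrier* is a $T$-periodic family of simple closed curves that wind round the cylinder $(q\bmod2\pi,\,p)$ and are carried into one another by the flow. No trajectory can cross a barrier.

For fast rotation we use action-angle variables. Let $p(q,v)=v\,(1-2U(q)/v^2)^{1/2}$. Its average over $q$ is the action $P=v+O(v^{-3})$, which is negative for leftward motion. This relation can be inverted holomorphically for large $|v|$. The generating function $\int_0^q p(q',v(P))\,dq'$ then defines an angle $\theta$, with

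$$q=\theta+\xi(\theta,P),\qquad \xi=O(P^{-2}),\qquad p=P+O(P^{-1}),$$
$$\tfrac12p^2+U(q)=h(P)=\tfrac12P^2+O(P^{-2}).\tag{5}$$

These functions are holomorphic for $|\mathrm{Im}\,\theta|<6\sigma$ and large complex $P$, and the inverse transformation obeys the same estimates. The function $\xi$ is odd in $\theta$ and even in $P$, and $h$ is even.

We specify a force through a *reference velocity* $V(t)$, with $\dot V=f$. While $|V|$ is large, the variables $\theta$ and $I=P-V(t)$ have the Hamiltonian

$$K=h(V+I)-\dot V\,\xi(\theta,V+I).\tag{6}$$

At all times the variable $y=p-V$ obeys

$$\dot q=V+y,\qquad \dot y=-U'(q).\tag{7}$$

The flow (7) conserves $\oint y\,dq$ along closed curves, and this integral equals $\oint I\,d\theta$ wherever the angle is defined. Hence all maps below are exact area-preserving maps.

Since $U$ is even, replacing $V(t)$ by $-V(t)$ conjugates the motion by $(\theta,I)\mapsto(-\theta,-I)$. Replacing $V(t)$ by $V(-t)$ reverses the motion and conjugates it by $(\theta,I)\mapsto(-\theta,I)$.

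We write $\langle\cdot\rangle$ for the average over $\theta$, and

$$D(s,r)=\{|\mathrm{Im}\,\theta|<s,\ |I|<r\}.$$

Holomorphic functions on this domain are always $2\pi$-periodic in $\theta$ and real for real arguments. Constants never depend on $\Omega$.

## III. Chaotic layer and barriers

A barrier inside the layer has to sweep across the wells. We first show that a weak force cannot do this, whatever its waveform. The argument is an instance of the conjugate-point criterion of converse KAM theory [14].

**Proposition.** *Let $U=-\cos q$. Suppose that the flow carries a family of continuous graphs over $q$, defined for all $t$, and that one of them contains the point $(q,p)=(0,0)$. Then $\sup|f|\ge\sqrt2$.*

*Proof.* Let $q(t)$ be the orbit that passes through $(0,0)$, at $t=0$ say, and let $G>0$ bound $|f|$. The energy $e=p^2/2+1-\cos q$ satisfies $|\dot e|\le G\sqrt{2e}$. Hence $e\le G^2t^2/2$ and

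$$\cos q(t)\ge1-G^2t^2/2 .$$

Let $\tilde q(t)$ be a neighboring orbit on the graphs, with $\tilde q(0)>0$. Two such orbits never have the same position, so $\Delta=\tilde q-q>0$ for all $t$. Moreover $\ddot\Delta+\omega\Delta=0$, where $\omega=(\sin\tilde q-\sin q)/\Delta$. For a smooth $\varphi$ of compact support, integration by parts gives

$$\int(\dot\varphi^2-\omega\varphi^2)\,dt=\int(\dot\varphi-\varphi\dot\Delta/\Delta)^2dt\ge0 .$$

As $\tilde q(0)\to0$, we have $\omega\to\cos q(t)$ uniformly on bounded intervals. Therefore

$$\int\left[\dot\varphi^2+\left(\tfrac12G^2t^2-1\right)\varphi^2\right]dt\ge0 .$$

By approximation this also holds for $\varphi=\exp(-Gt^2/\sqrt8)$, for which it reads $G/\sqrt2-1\ge0$. ∎

The period map is a finite composition of positive twist maps, because $U''$ is bounded. For such maps Birkhoff's theorem [15] gives two facts. Every barrier is a Lipschitz graph. Also, if all forward and backward iterates of one closed curve round the cylinder lie above a second such curve, there is a barrier between the two curves.

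Now suppose that all particles at rest at $t=0$ satisfy $|u(t)-F|\le\delta<2F$ for all $t$. This is the property that we shall establish. At the times $T/2+nT$ these particles have $p\ge(2F-\delta)/\Omega>0$. There is then a barrier with $p\le0$ at $t=0$ and $p>0$ at $t=T/2$, and at some intermediate time it contains $(0,0)$. For the cosine potential the property therefore requires $\sup|f|\ge\sqrt2$. Likewise, the force $0.05\sin\Omega t$ of Ref. [5] admits no barrier whose momentum changes sign between these two times.

To produce barriers we use Moser's theorem [16] in the following form.

**Twist theorem.** *Fix $s,\rho>0$. Consider exact area-preserving maps, holomorphic on $D(s,\rho)$, of the form*

$$\theta'=\theta+\gamma+A(z)+o(1),\qquad z'=z+o(1),\qquad |A'(z)-2\pi|\le1.\tag{8}$$

*Here $\gamma$ is real, $\gamma$ and $A$ may depend on $\Omega$, and the errors tend to zero uniformly as $\Omega\to0$. For small $\Omega$ each map has an invariant curve $z=z(\theta)$ in $|z|<\rho$.*

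Taking $A(z)-A(0)$ as the radial variable reduces this to the statement in Ref. [16]. Exactness supplies the intersection property required there.

## IV. Separatrix crossing and cancellation of the kicks

Let $M$ be a large velocity. A *crossing* is a smooth profile $V(t)$, $0\le t\le L$, that equals $-M$ near $t=0$ and $+M$ near $t=L$. We say that it has *quality* $(\eta,r,s)$ if its map extends holomorphically to $D(s,r)$ and has the form

$$\theta'=\theta+\gamma+a(\theta,I),\qquad I'=I+b(\theta,I),\qquad |a|\le\eta,\quad |b|\le\eta r,\tag{9}$$

with $\gamma$ real. The *mirror* profile $-V$ leads from $+M$ to $-M$ and obeys the same bounds. Until $M$ is fixed, constants do not depend on it.

### A single pulse

Choose a smooth $g$ on $[0,1]$ that equals $-1$ near $0$ and $+1$ near $1$, with $|g|\le1$ and $|g'|\le3$. Put

$$V(t)=Mg(Mt),\qquad 0\le t\le1/M.$$

The force is at most $3M^2$.

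By Eq. (7), also for complex initial data, $y$ changes by $O(1/M)$ and $q$ changes by a real constant plus $O(1/M)$. By Eq. (5), the variables $(q,y)$ and $(\theta,I)$ differ by $O(1/M)$ at both ends. The pulse thus has quality

$$(\eta_0,1,4\sigma),\qquad \eta_0=C_0/M,\tag{10}$$

where $C_0$ depends only on $U$. We take $C_0\ge8\pi$.

We also use *pauses*, during which $V=\pm M$. A pause of length $t$ leaves $I$ fixed and adds $t\,h'(\pm M+I)$ to $\theta$. For large $M$ we have $h'(M)\ge M/2$ and $|h''-1|\le1/20$. A pause shorter than $4\pi/M$ therefore realizes any desired rotation at $I=0$. Its extra angle at $I\ne0$ is independent of $\theta$ and bounded by $8\pi|I|/M\le\eta_0|I|$.

### Composite crossings

**Lemma 1.** *There is $\eta_*>0$, depending only on $\sigma$, with the following property. Let a crossing have quality $(\eta,r,s)$, where $\eta\le\eta_*$, $3\sigma\le s\le4\sigma$, $r\le1$ and $\eta_0r\le\eta$. Put*

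$$d=1/\ln(1/\eta),\qquad m=\lceil\ln^2(1/\eta)\rceil .$$

*Then $m+1$ copies of the crossing and $m$ copies of its mirror, taken alternately and separated by suitable pauses, form a crossing of quality $(\eta^{4/3},\,\eta^{1/2}r,\,s-d)$.*

*Proof.* Number the copies $k=0,\dots,2m$, so that odd $k$ are mirrors. Let $\beta_k$ be the sum of the constant rotations that precede copy $k$. Choose the pauses so that, modulo $2\pi$,

$$\beta_{2j}=\frac{2\pi j}{m+1}\quad(0\le j\le m),\qquad \beta_{2j-1}=\frac{2\pi j}{m}\quad(1\le j\le m).\tag{11}$$

Each of the $4m+1$ copies and pauses differs from a rigid rotation by at most $\eta$ in $\theta$ and $\eta r$ in $I$. For small $\eta$ we have $(4m+1)\eta\le\min(d/2,1/4)$. An orbit starting at $(\theta,I)\in D(s-d,r/2)$ therefore stays in $D(s-d/2,3r/4)$. It enters copy $k$ at

$$\bigl(\theta+\beta_k+O(m\eta),\ I+O(m\eta r)\bigr).$$

Evaluate each $a$ and $b$ at the nominal point $(\theta+\beta_k,I)$, and each pause at the initial $I$. By Cauchy's estimate, the total error made in this way is $O(m^2\eta^2/d)$ in the angle and $O(m^2\eta^2r/d)$ in the action.

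Next we sum over the phases (11). Let $\phi$ be holomorphic and bounded by $\Phi$ for $|\mathrm{Im}\,\theta|<s$. A sum over $N$ equidistant shifts retains only the harmonics divisible by $N$. For $|\mathrm{Im}\,\theta|\le s-d$ and $N\ge m$ this gives

$$\Bigl|\sum_{j=1}^{N}\phi\bigl(\theta+\tfrac{2\pi j}{N}\bigr)-N\langle\phi\rangle\Bigr|\le\frac{2N\Phi\,e^{-Nd}}{1-e^{-Nd}}\le4N\Phi\eta,\tag{12}$$

because $e^{-md}\le\eta$. We apply this separately to the direct copies and to the mirrors. Within the errors already admitted, every $a$ and $b$ may then be replaced by its average.

The average of $b$ is of second order. Indeed, exactness applied to a circle of constant $I$ gives $\langle(I+b)(1+\partial_\theta a)\rangle=I$. This identity extends to complex $I$, and it implies

$$|\langle b\rangle|=|\langle b\,\partial_\theta a\rangle|\le\eta^2r/s .$$

On $D(s-d,r/2)$ the composite map is consequently

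$$\theta'=\theta+\tilde\gamma+Q(I)+O(m^2\eta^2/d),\qquad I'=I+O(m^2\eta^2r/d).\tag{13}$$

Here $Q$ collects the averages of $a$ and the extra angles of the pauses, so that $|Q|\le(4m+1)\eta$ for $|I|<r$.

Restrict to $|I|<r'=\eta^{1/2}r$. There $Q(I)-Q(0)=O(m\eta^{3/2})$, and we absorb $Q(0)$ into the rotation. The angle error and the action error divided by $r'$ are now both

$$O(m^2\eta^{3/2}/d)=O\bigl(\eta^{3/2}\ln^5(1/\eta)\bigr).$$

For small $\eta$ this is less than $\eta^{4/3}$. ∎

### Iteration

We now fix $M\ge4\pi$, depending only on $U$. We take it so large that the preceding estimates hold, that $\eta_0\le\eta_*$, and that $4/\ln(1/\eta_0)\le\sigma$. Put $F_*=3M^2$.

**Lemma 2.** *For small $\Omega$ there is a crossing $B(t)$ with $|B|\le M$ and $|\dot B|\le F_*$, each of whose derivatives is bounded independently of $\Omega$. Its duration satisfies*

$$L\le\exp\bigl[C(\ln\ln\Omega^{-1})^2\bigr].\tag{14}$$

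*In the variables $(\theta,z=I/\Omega)$, its map is $o(1)$-close to a rigid rotation on $D(2\sigma,1/2)$. So is the map of the reversed profile $B(-t)$.*

*Proof.* Apply Lemma 1 repeatedly, starting from (10). After $n$ steps,

$$\eta_n=\eta_0^{(4/3)^n},\qquad r_n=(\eta_n/\eta_0)^{3/2}.$$

The condition $\eta_0r_n\le\eta_n$ holds at every step. The total loss of strip width is at most $\sum_n(3/4)^n/\ln(1/\eta_0)\le\sigma$, so the width never falls below $3\sigma$.

Stop at the last $n$ with $r_n\ge\Omega$. Then $\eta_n\to0$ as $\Omega\to0$, and

$$\eta_nr_n=\eta_n^{1/2}r_{n+1}<\eta_n^{1/2}\Omega .$$

In the variables $(\theta,z)$ the map is thus within $\eta_n^{1/2}$ of a rotation on $D(3\sigma,1)$. By Cauchy's estimate and the contraction principle, it has an inverse on $D(2\sigma,1/2)$ that is $o(1)$-close to the opposite rotation. The map of $B(-t)$ is this inverse, conjugated by $\theta\mapsto-\theta$.

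Since $\eta_n\ge\eta_0\Omega^{2/3}$, we have $n=O(\ln\ln\Omega^{-1})$, and every $m_j$ used is $O(\ln^2\Omega^{-1})$. The durations obey $L_{j+1}+1\le(2m_j+1)(L_j+1)$, which gives (14). Finally, $B$ consists only of pauses and copies of one fixed pulse and its mirror. This gives the bounds on $B$ and its derivatives. ∎

## V. Momentum during the flights

Between crossings the reference velocity grows to order $1/\Omega$. We need an averaging estimate that is uniform over this whole range. The method is the standard one [17], with weights adapted to the growing frequency. Fix $0<\nu<1$ and put

$$\ell=\Omega^{-\nu},\qquad \lambda=\ell^{-1/2}.$$

A *flight* is a time interval on which

$$|V|\ge M,\qquad |V^{(k)}|\le C_k\lambda^k|V|^{k+1}\quad(k\ge1).\tag{15}$$

**Lemma 3.** *On a flight, for small $\Omega$, an exact canonical change of variables brings Eq. (6) to the form*

$$h(V+I)+\bar K(I,t)+O(\Omega^5),\qquad \bar K=O(\lambda),\tag{16}$$

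*on $D(5\sigma,1)$. The change is $O(\lambda)$-close to the identity and equals the identity on intervals where $V$ is constant. It is $T$-periodic if $V$ is.*

*Proof.* Say that a holomorphic function $G(\theta,I,t)$ has *order* $j$ if

$$|\partial_t^kG|\le C_k'\,\lambda^j(\lambda|V|)^k\qquad\text{for all }k\ge0.$$

Orders add under multiplication. Differentiation in $\theta$ or $I$ preserves the order on a slightly smaller domain. We start on $D(6\sigma,2)$ and shrink the domain a fixed finite number of times.

By (5), (15) and the chain rule, the functions $V^2\xi(\theta,V+I)$ and $V/h'(V+I)$ have order 0, and $\dot V/V^2$ has order 1. The perturbation in (6) therefore has order 1.

Suppose that the Hamiltonian is $h+\bar K+G$, where $\bar K$ has order 1 and $G$ has order $j\ge1$. Let $W$ be the zero-mean solution of

$$h'(V+I)\,\partial_\theta W=G-\langle G\rangle .$$

Then $VW$ has order $j$. Hence $W$ has order $j$ and $\partial_tW$ has order $j+1$.

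Let $\psi^\tau$ be the Hamiltonian flow of $W$ at frozen $t$. The transformation $\psi^1$ gives the Hamiltonian

$$h+(\bar K+G)\circ\psi^1-\int_0^1\bigl(G-\langle G\rangle+\partial_tW\bigr)\circ\psi^\tau\,d\tau .$$

The displacement $\psi^\tau-\mathrm{id}$ has order $j$. Composition with $\psi^\tau$ thus changes a function of order at least 1 by a term of order $j+1$. The new Hamiltonian is $h+\bar K+\langle G\rangle$ plus a term of order $j+1$.

We stop when $j\ge10/\nu$, so that $\lambda^j\le\Omega^5$. Each $W$ depends only on $V$ and its derivatives at the same instant, and it vanishes where $V$ is constant. This proves the last two assertions. ∎

Put $\rho=\min(1/4,\sigma/60)$ and consider a flight of duration $T_1\le T$. We integrate the equations of (16) for initial data in $D(2\sigma,2\rho\Omega)$. The action changes by $O(\Omega^4)$, and therefore

$$\theta'=\theta+A_1(I)+O(\Omega^3),\qquad I'=I+O(\Omega^4),\qquad A_1=\int\partial_I(h+\bar K)\,dt.\tag{17}$$

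Since $|h''-1|\le1/20$ and $\bar K=O(\lambda)$, for small $\Omega$ we have

$$|A_1'(I)-T_1|\le T_1/10.\tag{18}$$

Over flights of total duration at most $T$, the imaginary part of $\theta$ thus changes by less than $\sigma/4$. The orbits stay in the domain of (16), as the integration requires.

## VI. Ensemble dynamics and current

**Theorem.** *Let $F_*$ be the constant of Sec. IV, which depends only on $U$. Fix $F>0$ and $0<\nu<1$. Let $\mathcal C$ be a finite set of real numbers that is symmetric about zero and does not contain $0$ or $\pm F$. For all sufficiently small $\Omega$ there is a smooth $T$-periodic force $f$ such that:*

*(i) $f$ has the symmetries (3), and $\sup|f|\le\max(F_*,4F)$;*

*(ii) $f(t)=F\sin\Omega t$ except within a time $\Omega^{-\nu}$ of the instants at which $F\cos\Omega t\in\mathcal C$;*

*(iii) for each $c\in\mathcal C$ there is a barrier on which $u=c+O(\Omega^{1-\nu})$ at all times.*

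We construct $f$ in part A and prove (iii) in part B.

### A. The drive

Extend $B$ by $-M$ for $t<0$ and by $+M$ for $t>L$. By (14), $L\le\ell/4$ for small $\Omega$. Choose a smooth even cutoff $\chi$ with $0\le\chi\le1$ and $|\chi'|\le3$ that vanishes on $[-\frac12,\frac12]$ and equals 1 outside $[-1,1]$.

For each $c\in\mathcal C\cap(0,F)$ write $c=F\cos\alpha$ with $0<\alpha<\pi/2$, and set

$$t_c=\frac{\alpha}{\Omega},\qquad V_c^0(t)=\frac{c-F\cos\Omega t}{\Omega},$$
$$w_c(t)=\Bigl[1-\chi\Bigl(\frac{t-t_c}{\ell}\Bigr)\Bigr]\bigl[B(t-t_c)-V_c^0(t)\bigr].\tag{19}$$

Summing over these $c$, define

$$w(t)=\sum_c\sum_{n\in\mathbb Z}(-1)^n\bigl[w_c(t-nT/2)+w_c(nT/2-t)\bigr],\qquad f=F\sin\Omega t+\dot w.\tag{20}$$

The terms are supported in windows of half-length $\ell$ around the instants named in (ii). These windows are disjoint for small $\Omega$. The function $w$ is even and changes sign under $t\to t+T/2$, which gives (3). Also $w=O(\ell)$, and each derivative of $w$ is bounded independently of $\Omega$.

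In the window around $t_c$ we have

$$V_c^0+w=(1-\chi)B+\chi V_c^0 .$$

For $|t-t_c|\le\ell/2$ the force is therefore $\dot B$, which is bounded by $F_*$. On the ramp $\ell/2\le t-t_c\le\ell$,

$$V_c^0+w=M+\chi\,(V_c^0-M),\qquad \kappa\ell\le V_c^0-M\le F\ell,\tag{21}$$

where $\kappa=\frac14F\sin\alpha$. Hence $|f|\le F\chi+F|\chi'|\le4F$ there. The ramp before $t_c$ is treated in the same way, with the signs reversed. The remaining windows follow by symmetry. This proves (i) and (ii).

### B. Barriers

For any $c\in\mathcal C$ we use the reference velocity

$$V(t)=\frac{c-F\cos\Omega t}{\Omega}+w(t).$$

It is even and $T$-periodic, and $\dot V=f$.

**Levels $0<c<F$.** Starting at $t_c$, one period consists of four stages:

1. the crossing $B$, up to $t_c+L$;
2. an interval with $V\ge M$, up to $T-t_c-L$;
3. the reversed crossing, up to $T-t_c$;
4. an interval with $V\le-M$, up to $T+t_c$.

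We check that stages 2 and 4 are flights. On the ramp (21) we have $\chi\le V/(\kappa\ell)$. A nonnegative function with bounded second derivative obeys $|\chi'|^2\le2\chi\sup|\chi''|$. Therefore

$$|\dot V|\le C\chi^{1/2}\le C'\lambda V^{1/2}\le C'\lambda V^2 .$$

For $k\ge2$, Eq. (21) gives $V^{(k)}=O(\ell^{1-k})=O(\lambda^k)$. The other three ramps are alike, and $V$ is constant between a ramp and the adjacent crossing.

Outside the windows at $\pm t_c \pmod T$ we have $|V|\ge\text{const}\cdot\ell$. Inside the other windows $|V|$ is in fact of order $1/\Omega$. All derivatives of $V$ are bounded and $\lambda\ell\ge1$, so (15) holds there too.

Since $V$ is constant near both ends of each flight, the transformation of Lemma 3 is the identity at these ends. We may therefore compose Lemma 2 and Eq. (17) directly, in the variables $(\theta,z=I/\Omega)$ on $D(\sigma,\rho)$. All intermediate points lie in the required domains.

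The crossings change $I$ by $o(\Omega)$. By (18), this changes the angle accumulated in the flights by only $o(1)$. The period map thus has the form (8), where $A(z)$ is the sum of the two flight angles. The flights last $T-2L$ in total and $\Omega L\to0$, so (18) gives

$$|A'(z)-2\pi|\le2\pi/10+o(1)<1 .$$

The twist theorem yields an invariant curve, and its images under the flow form a barrier. On this barrier $p-V=O(1)$ during the flights, by (5) and (17). During the crossings $p-V=O(L)$, by (7). Hence

$$u=c+\Omega w+O(\Omega L)=c+O(\Omega^{1-\nu}).$$

**Levels $c>F$.** Here $V$ is of order $1/\Omega$ throughout, so the whole period is one flight. The transformation of Lemma 3 is periodic. In the new variables Eqs. (17) and (18) again give the form (8), and the same conclusion follows.

**Negative levels.** These follow from the symmetry $(q,p,t)\mapsto(-q,-p,t+T/2)$, which reverses $u$. This completes the proof of the theorem. ∎

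### C. Permanent directed flow

Given $\delta>0$, choose $\mathcal C$ so that it meets every interval of length $\delta/3$ in $[-F-\delta,F+\delta]$. Take any particle with $|p(t_0)|\le p_0$. The constant $p_0$ is arbitrary but fixed, and it may be chosen to cover the wells entirely. With $\Theta_0=\Omega t_0$, we have $u(t_0)=F\cos\Theta_0+O(\Omega)$.

The set $\mathcal C$ contains a level below $F\cos\Theta_0$ and a level above it, each at a distance between $\delta/3$ and $2\delta/3$. For small $\Omega$ the particle starts between the two corresponding barriers, and it can never cross them. This proves our main result.

**Corollary.** *For this drive and all sufficiently small $\Omega$, every trajectory with $|p(t_0)|\le p_0$, for any $q(t_0)$ and any $t_0$, satisfies*

$$|\Omega p(t)+F\cos\Omega t-F\cos\Theta_0|\le\delta\qquad\text{for all }t\in\mathbb R.\tag{22}$$

Averaging (22) over one period gives Eq. (2). For any ensemble of such particles released at $t_0$, let $J(T_s)$ be the ensemble mean of $p$, averaged over an observation time $T_s$. Then

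$$\bigl|\Omega J(T_s)-F\cos\Theta_0\bigr|\le\delta+\frac{2F}{\Omega T_s}\qquad\text{for every }T_s>0.\tag{23}$$

The bound on the force does not involve $\delta$. We may therefore let $\delta$ tend to zero sufficiently slowly with $\Omega$. The windows still occupy a vanishing fraction of the period, and the permanent current is $[F\cos\Theta_0+o(1)]/\Omega$. Its leading term averages to zero over $\Theta_0$, in agreement with the symmetries.

The result includes particles at the bottom of a well, which a weak slow sinusoid leaves trapped. A trapped particle has $u\approx F\cos\Omega t$ and would have to cross a barrier. It must therefore be lifted out of the well.

One can also leave the escape stage of Ref. [5] untouched. Take $\mathcal C=\{\pm F\cos\alpha,\pm(F+\delta)\}$ with any fixed $0<\alpha<\pi/2$, and start at $\Theta_0=0$. There are only four windows per period, and the drive is exactly $F\sin\Omega t$ up to the phase $\alpha-\Omega^{1-\nu}$. Every particle that starts in a well, whether or not it has escaped by then, has a mean velocity of at least $[F\cos\alpha-o(1)]/\Omega$ over each period, forever.

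## VII. Conclusion

The giant current in a slowly rocked symmetric potential can be made permanent by a periodic, symmetric and bounded force. The rule of Ref. [5], that the initial phase selects the direction, then holds for every particle and for all time in the quantitative form (22). Adiabatic invariance of the drift is restored to any prescribed accuracy, even for orbits that cross the separatrix region in every period.

The result has definite limits. It concerns a modified drive and does not determine the lifetime of the current under the pure sinusoid. The bursts are neither slow nor weak, and we have not evaluated $F_*$ or the threshold on $\Omega$. For the cosine potential and fixed $F\le F_*/4$, the least peak force that permits (22) as $\Omega\to0$ lies between $\sqrt2$ and $F_*$. Its exact value remains open.

The construction uses only a spatially uniform force, which in an optical lattice can be applied by moving the lattice. At fixed $\Omega$ the smallness condition of the twist theorem is open. The barriers therefore survive sufficiently small periodic, zero-mean errors in the waveform. The size of this tolerance, and the effect of noise, would have to be assessed for an experiment.
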